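\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{propositioni}[theoremi]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\eps}{\varepsilon}

\title[Stochastic Green's formula for Radon measures]{Brownian windings and the stochastic Green's formula\\ for Radon measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
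We prove that the Green formula for the planar Brownian motion, with a symmetric cut-off on the winding number, holds almost surely for any Radon measure with a logarithmic moment at the starting point. No weaker moment suffices. We also estimate the error due to the cut-off, identify its leading term for H\"older densities, and obtain a Cauchy limit theorem for magnetic impurities with a singular intensity.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Stochastic Green's formula}
Close a curve $X:[0,T]\to\mathbb C$ with the segment $[X_T,X_0]$, and let $\n_X(z)$ be the number of turns that the resulting loop makes around $z$. When $X$ and the $1$-form $\eta$ are smooth, Green's formula reads
\begin{equation}\label{eq:classical}
\oint_X\eta=\int\n_X\d\mu,\qquad \mu=\mathrm d\eta .
\end{equation}
When $X$ is a Brownian motion, the left-hand side survives as a stochastic integral. The right-hand side does not, because the set $\{\n_X\ge N\}$ has area about $1/(2\pi N)$ \cite{Wer94}. Sauzedde \cite{Sau} showed that \eqref{eq:classical} holds almost surely if one replaces $\n_X$ by $\cut_N(\n_X)=\max(-N,\min(\n_X,N))$ and lets $N\to\infty$, provided that $\mu$ has a H\"older continuous density.

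Our main result is that no regularity is needed, and that $\mu$ need not have a density. Say that a signed Radon measure $\mu$ is \emph{admissible at $x$} if
\begin{equation}\label{eq:adm}
\int_{|z-x|<1}\log\frac1{|z-x|}\,|\mu|(\mathrm dz)<\infty .
\end{equation}
Let $\oint_X\eta_\mu$ be the stochastic integral, along the closed-up path, of a divergence-free primitive $\eta_\mu$ of $\mu$. Let $A_T(\mu)$ be the additive functional attached to $\mu$, which is $\int_0^Tf(X_t)\d t$ when $\mu$ has a bounded density $f$. Both are defined in Section~\ref{sec:not}. Finally, call \emph{profile} a bounded Borel function $\phi:\R\to\mathbb C$ which is continuous almost everywhere and satisfies $\phi(y)=\phi'(0)y+O(y^2)$ near $0$.

\begin{theoremi}\label{th:green}
Let $X$ be a planar Brownian motion and let $\mu$ be a signed Radon measure admissible at $X_0$. Almost surely,
\begin{equation}\label{eq:main}
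\lim_{N\to\infty}\int\cut_N(\n_X)\d\mu=\lim_{N\to\infty}\int\n_X\one_{|\n_X|\le N}\d\mu=\oint_X\eta_\mu .
\end{equation}
More generally, almost surely, for every profile $\phi$,
\begin{equation}\label{eq:profile}
\lim_{N\to\infty}N\int\phi\Big(\frac{\n_X}N\Big)\d\mu=\phi'(0)\oint_X\eta_\mu+\frac{A_T(\mu)}{2\pi}\,\pv\!\int_\R\frac{\phi(y)}{y^2}\d y .
\end{equation}
In particular, $2\pi N\mu(\{\n_X\ge N\})\to A_T(\mu)$.
\end{theoremi}

\begin{corollaryi}\label{co:bridge}
Theorem~\ref{th:green} also holds for a Brownian bridge or loop, if $\mu$ is admissible at its endpoints.
\end{corollaryi}

The logarithm in \eqref{eq:adm} cannot be replaced by a function of smaller order, even if one only asks for convergence in distribution.

\begin{propositioni}\label{pr:sharp}
Let $g:(0,1)\to[0,\infty)$ satisfy $g(r)=o(\log(1/r))$ as $r\to0$. There is a finite positive measure $\mu$ on $\{0<|z-X_0|<1\}$ such that $\int g(|z-X_0|)\,\mu(\mathrm dz)<\infty$ and the variables $\int\cut_N(\n_X)\d\mu$, $N\ge1$, are not tight.
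\end{propositioni}

Green formulas for the Brownian motion go back to Werner \cite{Wer95}, who obtained convergence in probability with other regularisations; see also Yor's Cauchy formula \cite{Yor}. With the cut-off used here, \eqref{eq:main} was proved for the Lebesgue measure in \cite{LAWA} and for H\"older densities in \cite{Sau}. The last assertion of Theorem~\ref{th:green} was proved for continuous densities in \cite{BWE}. The only earlier result for singular measures that we know of is \cite{GMC}, where the first limit in \eqref{eq:main} is shown to exist for an independent Liouville measure with parameter $\gamma<\sqrt{4/3}$.

A Liouville measure has the Lebesgue measure as its mean, so it is almost surely admissible at $X_0$. Theorem~\ref{th:green} therefore covers the whole subcritical range $\gamma<2$. It also covers densities in $L^p_{\rm loc}$ with $p>1$, and length measures on smooth curves. In fact, \emph{every} Radon measure, atoms included, is admissible at Lebesgue-almost every point.

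\subsection{Speed of convergence}
For an integer $N$ and $\delta\in(0,1)$, set
\[
E_N(\mu)=\oint_X\eta_\mu-\int\cut_N(\n_X)\d\mu,\qquad
[\mu]_\delta=\Big(\iint\frac{|\mu|(\mathrm dz)\,|\mu|(\mathrm dz')}{|z-z'|^\delta}\Big)^{1/2}.
\]
The estimates of \cite{LAWA} give $E_N=O(N^{-1/2+\eps})$ for the Lebesgue measure, and those of \cite{Sau} give a small negative power of $N$ for H\"older densities. The right exponent is $1$. Below, $H^{\beta,p}$ is the Bessel potential space.

\begin{theoremi}\label{th:rate}
Let $X$ be a planar Brownian motion.
\begin{enumerate}
\item[(i)] For $\delta\in(0,1)$ and $p\in[1,\infty)$, there is $C=C(\delta,p,T)$ such that, whenever $[\mu]_\delta<\infty$ and $N\ge3$,
\[
\E[|E_N(\mu)|^p]^{1/p}\le C\,[\mu]_\delta\,\frac{\log N}N .
\]
\item[(ii)] Almost surely, there is a compactly supported distribution $\mathfrak n$ such that, for all $\beta,\eps>0$ and $p\in(1,\infty)$,
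\[
\|\cut_N(\n_X)-\mathfrak n\|_{H^{-\beta,p}}=O(N^{-1+\eps}).
\]
\end{enumerate}
\end{theoremi}

By (ii), on a single almost sure event, $\int\cut_N(\n_X)f\d z$ converges for all $f$ which lie locally in some $H^{\beta,p}$ with $\beta>0$ and $p>1$. This class contains the H\"older functions of \cite{Sau} and the functions of bounded variation. It cannot be enlarged to all continuous functions, by the Banach--Steinhaus theorem and the fact that $\n_X\notin L^1$. So the null set in Theorem~\ref{th:green} has to depend on $\mu$. For the Sobolev regularity of the stochastic integral itself, see \cite{FGGT}.

The leading term of the error is the winding of the path around its own points. Let $\ell_T$ be the occupation measure of $X$ on $[0,T]$. Let $\zeta$ be a smooth, radial, compactly supported probability density, and $\zeta_\eps=\eps^{-2}\zeta(\cdot/\eps)$.

\begin{theoremi}\label{th:second}
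Let $X$ be a planar Brownian motion started from $0$, and let $f$ be locally H\"older continuous with polynomial growth. The limit
\[
\mathcal S(f)=\lim_{\eps\to0}\big\langle\mathfrak n,\,f\cdot(\ell_T*\zeta_\eps)\big\rangle
\]
exists in probability and does not depend on $\zeta$. In $L^p(\PP)$, for every $p<\infty$,
\[
N\,E_N(f\d z)\underset{N\to\infty}\longrightarrow\frac1\pi\,\mathcal S(f).
\]
For $f(z)=\Re z$, the variable $\mathcal S(f)$ is not almost surely zero.
\end{theoremi}

Formally, $\mathcal S(f)=\int_0^Tf(X_t)\,\n_X(X_t)\d t$. The problem of the second order term in the area of $\{\n_X\ge N\}$ is discussed in \cite{WI}. Theorem~\ref{th:second} gives its odd part in summed form, since $E_N(\mu)=\sum_{k>N}\big(\mu(\n_X\ge k)-\mu(\n_X\le-k)\big)$.

\subsection{Magnetic impurities}
A charged particle moving among point fluxes picks up an Aharonov--Bohm phase, which is a weighted sum of its windings around them. For Poisson distributed fluxes of high intensity, this sum has a Cauchy limit. This was proved in \cite{LAWA} in the homogeneous case, and in \cite{Sau} when the weight and the density of the intensity are both H\"older continuous; we refer to \cite{Sau} for the physics literature. Theorem~\ref{th:green} removes both assumptions, so that the impurities may for instance lie on a curve or on a fractal.

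\begin{theoremi}\label{th:magne}
Let $X$ and $\mu\ge0$ be as in Theorem~\ref{th:green} or Corollary~\ref{co:bridge}, and let $f$ be a locally bounded real Borel function. Let $\mathcal P_\rho$ be a Poisson process with intensity $\rho\mu$, independent of $X$, whose points are counted with multiplicity. For almost every $X$, as $\rho\to\infty$, the conditional law of
\[
\frac1\rho\sum_{z\in\mathcal P_\rho}f(z)\,\n_X(z)
\]
converges to the Cauchy law with position $\oint_X\eta_{f\mu}$ and scale $\frac12A_T(|f|\mu)$. A zero scale stands for a Dirac mass.
\end{theoremi}

Our proofs do not use the estimates of \cite{LAWA,BWE,Sau}, which are obtained by cutting the path into many pieces. We apply It\^o's formula to holomorphic functions of $\log(X_t-z)$ and integrate over $z$. Several ingredients are adapted from elsewhere. The smoothed windings of Section~\ref{sec:bounded} are a variant of Werner's regularisation \cite{Wer95}. Comparing with averages through a square function is a classical device of ergodic theory \cite{Stein}. Lemma~\ref{le:sweep} is a Calder\'on--Zygmund decomposition for potentials, and Lemma~\ref{le:tauber} is a form of Loomis's converse to the Fatou theorem \cite{Loomis}.

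\section{Notations}\label{sec:not}
\subsection{Differential forms and integrals}
Unless stated otherwise, $X$ is a standard Brownian motion in $\mathbb C$, started from $0$ and defined for all times. Its occupation measure on $[0,t]$ is $\ell_t$, and $\|\cdot\|_p$ is the norm of $L^p(\PP)$. We identify a function $f$ with the measure $f(z)\d z$. Constants $C$ may change from line to line.

Let $L(z)=\log(1/|z|)$. For a measure $\mu$ with compact support, set
\[
U\mu(x)=\int L(x-z)\,\mu(\mathrm dz),\qquad \Ca\mu(x)=\int\frac{\mu(\mathrm dz)}{x-z},\qquad I\mu(x)=\int\frac{|\mu|(\mathrm dz)}{|x-z|},
\]
with $\Ca\mu=0$ on the Lebesgue-null set $\{I\mu=\infty\}$. The form $\eta_\mu=\frac1{2\pi}\Im(\Ca\mu(x)\d x)$ is divergence-free and satisfies $\mathrm d\eta_\mu=\mu$. We shall see that $\int_0^TI\mu(X_s)^2\d s<\infty$ almost surely when $\mu$ is admissible at $X_0$. We can then define the It\^o integral
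\[
M_t(\mu)=\int_0^t\Ca\mu(X_s)\d X_s .
\]
Let $\vartheta(z)\in(-\pi,\pi]$ be the argument of $(X_T-z)/(X_0-z)$, and set
\begin{equation}\label{eq:defs}
\oint_X\eta_\mu=\frac1{2\pi}\Im M_T(\mu)-\frac1{2\pi}\int\vartheta\d\mu,\qquad
\pi A_t(\mu)=U\mu(X_0)-U\mu(X_t)-\Re M_t(\mu).
\end{equation}
By Fubini's theorem, the term in $\vartheta$ is the integral of $\eta_\mu$ along $[X_T,X_0]$. If $\mu$ does not charge an open disc containing $X([0,T])$, then $\Ca\mu$ has the holomorphic primitive $\int\log(x-z)\,\mu(\mathrm dz)$ in that disc, so $\oint_X\eta_\mu$ and $A_T(\mu)$ vanish. For a general $\mu$, we may therefore define these two quantities by restricting $\mu$ to any large enough disc.

Suppose that $\mu=\mathrm d\eta$ with $\eta$ of class $\mathcal C^{1+\beta}$. In such a disc, $\eta-\eta_\mu$ is a closed $\mathcal C^1$ form, hence exact, and $\eta_\mu$ has no It\^o--Stratonovich correction since it is divergence-free. Thus $\oint_X\eta_\mu=\int_0^T\eta\circ\mathrm dX+\int_{[X_T,X_0]}\eta$, which is the integral considered in \cite{Sau}.

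For bounded $f$, It\^o's formula gives $A_t(f)=\int_0^tf(X_s)\d s$. In general, \eqref{eq:defs} is the It\^o--Tanaka formula for potentials \cite{Bros}, and $A(\mu)$ is the continuous additive functional of the non-polar part of $\mu$. We shall only use the definition.

If $X$ is a bridge, let $X'$ be its first half and $X''$ its second half run backwards. Each has a bounded density with respect to the law of a Brownian motion. We then read $\Im M_T$ as $\Im M'_{T/2}-\Im M''_{T/2}$, and $A_T$ as $A'_{T/2}+A''_{T/2}$.

\subsection{Winding}
For $z\notin X([0,t])$, let $\theta_t(z)$ be the total increment of a continuous argument of $X_s-z$ over $[0,t]$. Then
\[
2\pi\n_X=\theta_T-\vartheta,
\]
and we use this formula on the closing segment too. The function $\n_X$ vanishes outside the convex hull of the path. An admissible measure has no atom at $X_0$, and points are polar, so the path is almost surely $|\mu|$-negligible.

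\subsection{The local setting}
All the quantities above are unchanged when $X$ and $\mu$ are dilated together, with the corresponding change of time. This allows us to work in the disc $D=B(0,\frac1{10})$, up to the exit time $\tau$ of $D$. For $z\in D\setminus\{0\}$, set
\[
u_t(z)=L(X_t-z),\qquad W_t(z)=u_t(z)-i\theta_t(z),\qquad W^*(z)=\sup_{t\le\tau}|W_t(z)| .
\]
Then $W_0=L$, $\mathrm dW_t(z)=-\mathrm dX_t/(X_t-z)$, and $\Re W_t\ge1$ for $t\le\tau$. For a progressive field $h_s(z)$, we write
\[
J_t(h,\nu)=\int_0^t\Big(\int\frac{h_s(z)}{X_s-z}\,\nu(\mathrm dz)\Big)\d X_s .
\]
Finally, for $\Re w\ge0$ and $y\in\R$, let
\[
F_N(w)=\frac w{1+w/N},\qquad \psi_N(y)=iF_N(-iy)=\frac y{1-iy/N}.
\]
These functions are $1$-Lipschitz, are bounded by $N$, and converge pointwise to the identity.

\section{Former results}
We need three classical facts.

\begin{lemma}[Stochastic Fubini theorem, see \cite{Ver}]\label{le:fubini}
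Let $\nu$ be a finite measure and let $h_s(z)$ be jointly measurable and progressive, with $\int(\E\int_0^\infty|h_s(z)|^2\d s)^{1/2}|\nu|(\mathrm dz)<\infty$. Then the continuous processes $\int_0^\cdot h_s(z)\d X_s$ have a jointly measurable version, and their integral against $\nu(\mathrm dz)$ is $\int_0^\cdot(\int h_s\d\nu)\d X_s$.
\end{lemma}

\begin{lemma}[Skew product \cite{RY} and Spitzer's law \cite{Spi}]\label{le:skew}
For $z\neq0$, $W(z)$ is a planar Brownian motion run with the clock $\int_0^t|X_s-z|^{-2}\d s$. Given the process $|X-z|$, the variable $\theta_t(z)$ is a centred Gaussian. As $z\to0$, $\theta_T(z)/L(z)$ converges in law to a standard Cauchy variable.
\end{lemma}

\begin{lemma}\label{le:occ}
For $\delta\in(0,1)$, the variable $\Xi_\delta=\sup_{x,r}r^{\delta-2}\ell_\tau(B(x,r))$ has moments of all orders.
\end{lemma}
\begin{proof}
For $r\le\frac12$, the mean of $\ell_\tau(B(x,r))$ is at most $Cr^2L(r)$, whatever the starting point. Kac's moment formula gives $\E[\ell_\tau(B(x,r))^p]\le p!\,(Cr^2L(r))^p$. Take $p\delta>2$, multiply by $r^{(\delta-2)p}$, and sum over $O(4^j)$ discs of radius $r=2^{-j}$ covering $D$, then over $j$.
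\end{proof}

\section{Green formula}
\subsection{Strategy}
For a rational $q\in[1,2)$, let $\mathbb D_q=\{q2^k:k\ge0\}$. Our aim is to prove that, for $\mu\ge0$ compactly supported and admissible at $0$, almost surely,
\begin{equation}\label{eq:core}
\int\psi_N(\theta_T)\d\mu\longrightarrow\Im M_T(\mu)+i\pi A_T(\mu)\qquad\text{along each }\mathbb D_q .
\end{equation}
The first lemma shows that this one cut-off controls all the others. The second proves \eqref{eq:core} when the potential is bounded, and the third reduces the general case to that one.

\begin{lemma}\label{le:tauber}
Let $m$ be a finite positive measure on $\R$, and let $p,\sigma\in\R$. If $\int\psi_N\d m\to p+i\sigma$ along each $\mathbb D_q$, then for every profile $\phi$, as $N\to\infty$ in $\R$,
\[
N\int\phi(y/N)\,m(\mathrm dy)\longrightarrow\phi'(0)\,p+\frac\sigma\pi\,\pv\!\int\frac{\phi(y)}{y^2}\d y .
\]
\end{lemma}

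\begin{lemma}\label{le:bounded}
Let $\mu\ge0$ have compact support in $D$, with $\sup_DU\mu<\infty$. Then $\E\int_0^\tau I\mu(X_s)^2\d s$ is finite, and \eqref{eq:core} holds almost surely on $\{T<\tau\}$.
\end{lemma}

\begin{lemma}\label{le:sweep}
Let $\mu\ge0$ be carried by $B(0,\frac1{20})$, and let $\lambda>U\mu(0)$. Let $\mathcal K$ be the compact set $\{x\in\bar D:U\mu(x)\le\lambda\}$, and $r(z)=\frac12\operatorname{dist}(z,\mathcal K)$. Let $m_z$ be the uniform probability on $B(z,r(z))$, with $m_z=\delta_z$ if $r(z)=0$. Then $\tilde\mu=\int m_z\,\mu(\mathrm dz)$ satisfies the assumptions of Lemma~\ref{le:bounded}. On $\mathcal K$, we have $U\tilde\mu=U\mu$ and $I\mu\le I\tilde\mu$, and $\Ca\tilde\mu=\Ca\mu$ almost everywhere.
\end{lemma}

\begin{proof}[The three lemmas imply Theorem~\ref{th:green}]
By linearity and restriction to large discs, assume that $\mu$ is positive with compact support. After a dilation by a small factor, $\mu$ is carried by $B(0,\frac1{20})$ and $\PP(T<\tau)$ is as close to $1$ as we wish.

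On $\bar D$, $U\mu$ is an increasing limit of nonnegative continuous superharmonic functions. By the maximal inequality for supermartingales, $X$ leaves $\mathcal K$ before $\tau$ with probability at most $U\mu(0)/\lambda$. Since $\lambda$ is arbitrary, it is enough to prove \eqref{eq:core} on the event $\{T<\tau,\ X([0,T])\subset\mathcal K\}$.

On this event, $\int_0^TI\mu(X_s)^2\d s\le\int_0^TI\tilde\mu(X_s)^2\d s<\infty$, and $\mu$ and $\tilde\mu$ have the same $M_T$ and the same $A_T$. If $r(z)>0$, the function $\theta_T$ is harmonic in $B(z,2r(z))$. For $z'\in B(z,r(z))$, the ratio $(X_s-z')/(X_s-z)$ stays within $\frac12$ of $1$, so $|\theta_T(z')-\theta_T(z)|\le\pi$. By dominated convergence and the mean value property,
\[
\int\psi_N(\theta_T)\d(\tilde\mu-\mu)=\iint\big(\psi_N(\theta_T(z'))-\psi_N(\theta_T(z))\big)\,m_z(\mathrm dz')\,\mu(\mathrm dz)\longrightarrow0 .
\]
Thus \eqref{eq:core} for $\tilde\mu$ gives \eqref{eq:core} for $\mu$.

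By dominated convergence again, $\int(\psi_N(\theta_T)-\psi_N(2\pi\n_X))\d\mu\to\int\vartheta\d\mu$. So Lemma~\ref{le:tauber} applies to the image of $\mu$ under $2\pi\n_X$, with $p=2\pi\oint_X\eta_\mu$ and $\sigma=\pi A_T(\mu)$. Its conclusion, at $2\pi N$, is \eqref{eq:profile}. The other assertions are the cases $\phi=\cut_1$, $\phi(y)=y\one_{|y|\le1}$ and $\phi=\one_{[1,\infty)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{le:tauber}}
Let $G(N)=\int\psi_N\d m$. Differentiation gives
\[
|NG'(N)|\le\int\frac{y^2/N}{1+y^2/N^2}\,m(\mathrm dy)=\Im G(N).
\]
By Gr\"onwall's lemma, $|G(N')-G(N)|\le(N'/N-1)\Im G(N)$ for $N'\ge N$. Using finer and finer finite sets of values of $q$, we deduce that $G(N)\to p+i\sigma$ as $N\to\infty$ in $\R$.

Let $\kappa_N$ be the image of $Nm$ under $y\mapsto y/N$, multiplied by $y^2/(1+y^2)$. Its mass is $\Im G(N)$. We view it as a measure on the unit circle through $\omega=(1+iy)/(1-iy)$. For $r>0$ and $c=(1-r)/(1+r)$,
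\[
\frac y{1-iy/r}-\frac y{1+y^2}=\frac{y^2}{1+y^2}\cdot i\,\frac{1+c\omega}{1-c\omega},
\]
and therefore
\[
i\int\frac{1+c\omega}{1-c\omega}\d\kappa_N=G(rN)-\Re G(N)\longrightarrow i\sigma .
\]
Expanding in powers of $c\in(-1,1)$, we see that any weak limit point of $\kappa_N$ on the circle has mass $\sigma$, and that its other Fourier coefficients vanish. Hence $\kappa_N$ converges weakly to $\frac\sigma\pi\frac{\mathrm dy}{1+y^2}$.

Any profile can be written $\phi(y)=\phi'(0)\frac y{1+y^2}+h(y)\frac{y^2}{1+y^2}$, with $h$ bounded and continuous almost everywhere. Then $N\int\phi(y/N)\,m(\mathrm dy)=\phi'(0)\Re G(N)+\int h\d\kappa_N$, which has the stated limit.\qed

\subsection{Proof of Lemma~\ref{le:sweep}}
Since $0\in\mathcal K$, we have $r(z)\le|z|/2$, so $\tilde\mu$ has compact support in $D$. For $x\in\mathcal K$ we have $|x-z|\ge2r(z)$. The assertions on $\mathcal K$ then follow from the mean value property of $L(x-\cdot)$ and $1/(x-\cdot)$.

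Let $x\in D$ and let $x^*$ be a nearest point of $\mathcal K$. Then
\[
|x^*-z|\le2|x-z|+2r(z)\le4\max(|x-z|,r(z)).
\]
The explicit potential of a disc gives $Um_z(x)\le L(\max(|x-z|,r(z)))+\frac12\le L(x^*-z)+2$. Integrating over $z$, we get $U\tilde\mu(x)\le\lambda+2\mu(D)$.\qed

\subsection{Proof of Lemma~\ref{le:bounded}}\label{sec:bounded}
We begin with an It\^o formula and some Green function estimates.

\begin{lemma}\label{le:ito}
Let $F$ be holomorphic on $\{\Re w>0\}$, with bounded real part or bounded imaginary part. Let $\nu$ be a finite measure on $D\setminus\{0\}$. Almost surely, for $t\le\tau$,
\begin{equation}\label{eq:ito}
\int\big(F(W_t)-F(L)\big)\d\nu=-J_t(F'(W),\nu).
\end{equation}
If $\nu\ge0$ and $N>0$, there is a progressive field $h$ with $|h|\le1$ such that $J_\tau(h,\nu)$ is centred and
\begin{equation}\label{eq:weak}
\tfrac N2\,\nu(W^*\ge N)\le U\nu(0)-\Re J_\tau(h,\nu).
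\end{equation}
In particular,
\begin{equation}\label{eq:tail}
\PP(W^*(z)\ge N)\le2L(z)/N .
\end{equation}
\end{lemma}
\begin{proof}
The real and imaginary parts of the local martingale $F(W_{t\wedge\tau}(z))-F(L(z))$ have the same bracket. It is therefore bounded in $L^2$, uniformly in $z$, and \eqref{eq:ito} follows from Lemma~\ref{le:fubini}.

For \eqref{eq:weak}, repeat the argument with $F=F_N$, stopping each $W(z)$ as soon as $|W(z)|\ge N$. Then use that $F_N(L)\le L$, that $\Re F_N\ge0$, and that $\Re F_N(w)\ge N/2$ for $|w|\ge N$. Taking expectations with $\nu=\delta_z$ gives \eqref{eq:tail}.
\end{proof}

Let $g,h\ge0$ and $z\in D$. Comparison with the Green function of the unit disc, and the superharmonicity of $L$, give respectively
\begin{equation}\label{eq:greenf}
\E\int_0^\tau g(X_s)\d s\le\frac1\pi\int_DgL\d x,\qquad
\int_Dh(|x-z|)L(x)\d x\le2\pi L(z)\int_0^{1/5}h(r)\,r\d r .
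\end{equation}
Write $\int_D(I\mu)^2L\d x$ as an integral over $(x,z,z')$. By symmetry we may restrict it to $|x-z|\le|x-z'|$, where $|x-z'|\ge\max(|x-z|,|z-z'|/2)$. Then \eqref{eq:greenf} yields
\begin{equation}\label{eq:energy}
\int_D(I\mu)^2L\d x\le C\iint L(z)L(z-z')\,\mu(\mathrm dz)\,\mu(\mathrm dz')\le C\,U\mu(0)\sup_DU\mu<\infty .
\end{equation}
This proves the first assertion of Lemma~\ref{le:bounded}. Since $I\mu$ is bounded outside $D$, it also shows that $\E\int_0^SI\mu(X_s)^2\d s<\infty$ for every $S<\infty$.

\begin{lemma}\label{le:angle}
Let $\Lambda_s(z)=1+\log^+\dfrac{|\theta_s(z)|}{L(z)+u_s(z)}$. For $z\in D\setminus\{0\}$ and $g\ge0$,
\[
\E\int_0^\tau\Lambda_s(z)^2g(X_s)\d s\le C\int_DgL\d x .
\]
\end{lemma}
\begin{proof}
Let $a=L(z)$. Until $X$ leaves $B(z,1)\supset D$, the process $W(z)$ is a time-changed Brownian motion in the right half-plane, started from $a$. At $w=u-i\theta$, the Green function of this half-plane is
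\[
\frac1{2\pi}\log\Big(1+\frac{4au}{|w-a|^2}\Big)\le\frac{2au}{\pi\theta^2}.
\]
The factor $e^{-2u}$ due to the time change is the Jacobian of the covering map $w\mapsto x=z-\frac z{|z|}e^{-w}$. Hence, for $\lambda\ge1$,
\[
\E\int_0^\tau g(X_s)\one_{|\theta_s(z)|>\lambda(a+u_s(z))}\d s\le\int_Dg(x)\sum_\theta\frac{2au}{\pi\theta^2}\d x .
\]
Here $u=L(x-z)$, and the sum runs over the elements of a coset of $2\pi\mathbb Z$ with $|\theta|>\lambda(a+u)$. This sum is at most $C\min(a,u)/\lambda$. Since $\max(|z|,|x-z|)\ge|x|/2$, we have $\min(a,u)\le2L(x)$. It remains to integrate against $2(1+\log\lambda)\d\lambda/\lambda$ and to add \eqref{eq:greenf}.
\end{proof}

We now compare the cut-off at level $N$ with an average over the disc $B(z,e^{-N}|z|)$. For $N\ge0$, the mean of $1/(x-\lambda z)$ over $\lambda\in B(1,e^{-N})$ is $\chi_N(x,z)/(x-z)$, where
\[
\chi_N(x,z)=\min\big(1,e^{2N}|x-z|^2/|z|^2\big).
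\]
Set
\[
V^N_t(z)=\int_0^t\frac{\chi_N(X_s,z)}{X_s-z}\d X_s,\qquad k_N(x)=\int\frac{\chi_N(x,z)}{x-z}\,\mu(\mathrm dz).
\]
By Doob's inequality and \eqref{eq:greenf}, for $N\ge1$,
\begin{equation}\label{eq:V}
\E\sup_{t\le\tau}|V^0_t(z)|^2\le CL(z)^2,\qquad \E\sup_{t\le\tau}|V^N_t(z)-V^0_t(z)|^2\le CNL(z).
\end{equation}
In particular Lemma~\ref{le:fubini} applies, and $\int V^N_t\d\mu=\int_0^tk_N(X_s)\d X_s$ for $t\le\tau$. In the three steps below, $N$ runs through a fixed $\mathbb D_q$, and limits are almost sure and uniform in $t\le\tau$.

\medskip
\emph{Step 1: $\int V^N_t\d\mu\to M_t(\mu)$.} For complex $\lambda$ with $\frac12<|\lambda|<2$, let
\[
M^\lambda_t=\int_0^t\Big(\int\frac{\mu(\mathrm dz)}{X_s-\lambda z}\Big)\d X_s .
\]
By scaling, $\E\sup_{t\le S}|M^\lambda_t|^2$ is bounded in $\lambda$, for each $S$. So $\lambda\mapsto M^\lambda$ is almost surely a Bochner integrable map into $\mathcal C([0,S])$, for each $S$. Apply Lebesgue's differentiation theorem to it, and then Fubini's theorem. We obtain a \emph{deterministic} $\lambda_0$ such that, almost surely, the mean of $M^\lambda$ over $\lambda_0B(1,e^{-N})$ converges locally uniformly to $M^{\lambda_0}$.

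By Lemma~\ref{le:fubini}, this mean is $\int_0^tk_N(X_s/\lambda_0)\d X_s/\lambda_0$. In terms of $Y_t=X_{|\lambda_0|^2t}/\lambda_0$, we have shown that $\int_0^\cdot k_N(Y)\d Y$ converges almost surely and locally uniformly to $\int_0^\cdot\Ca\mu(Y)\d Y$. But $Y$ has the law of $X$, so the same holds for $X$.

\medskip
\emph{Step 2: $\int_{L>N}(|V^N_t|+|F_N(W_t)|)\d\mu\to0$.} Let $V^*(z)$ be the supremum of $|V^N_t(z)|$ over $t\le\tau$ and over $N\in\mathbb D_q$ with $N<L(z)$. By \eqref{eq:V},
\[
\E V^*(z)\le CL(z)+C\sum_{N<L(z)}\sqrt{NL(z)}\le CL(z).
\]
Thus $V^*+L$ is almost surely $\mu$-integrable. It dominates the integrand on $\{L>N\}$, and the claim follows.

\medskip
\emph{Step 3: $\Delta^N_t:=\int_{L\le N}(F_N(W_t)-F_N(L)+V^N_t)\d\mu\to0$.} By \eqref{eq:ito}, we have $\Delta^N_t=J_t(h^N,\mu)$ with
\[
h^N_s(z)=\one_{L(z)\le N}\big(\chi_N(X_s,z)-F_N'(W_s(z))\big).
\]
We claim that
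\begin{equation}\label{eq:sum}
\sum_{N\in\mathbb D_q}|h^N_s(z)|\le C\Lambda_s(z).
\end{equation}
Write $a=L(z)$ and $W_s(z)=w=u-i\theta$. Then $\chi_N=\min(1,e^{2(N+a-u)})$ and $F_N'=(1+w/N)^{-2}$. Only the terms with $N\ge a$ are present, and they fall into three groups.
\begin{itemize}
\item If $N\le u/4$, then $\chi_N\le e^{-u}$ and $|F'_N|\le N^2/u^2$. These terms have a bounded sum.
\item If $N\ge|w|$, then $\chi_N=1$ and $|1-F_N'|\le2|w|/N$. These terms have a bounded sum too.
\item Otherwise $(a+u)/5\le N<u+|\theta|$. There are at most $C\Lambda_s(z)$ such terms, and each is at most $2$.
\end{itemize}
This proves \eqref{eq:sum}. By Doob's inequality,
\[
\sum_{N\in\mathbb D_q}\E\sup_{t\le\tau}|\Delta^N_t|^2\le C\iint\E\int_0^\tau\frac{\Lambda_s(z)\Lambda_s(z')}{|X_s-z||X_s-z'|}\d s\,\mu(\mathrm dz)\,\mu(\mathrm dz')\le C\int_D(I\mu)^2L\d x .
\]
The last bound uses $2\Lambda_s(z)\Lambda_s(z')\le\Lambda_s(z)^2+\Lambda_s(z')^2$ and Lemma~\ref{le:angle}. The sum is finite by \eqref{eq:energy}, which proves Step 3.

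\medskip
The three steps give $\int F_N(W_T)\d\mu\to U\mu(0)-M_T(\mu)$ on $\{T<\tau\}$. The difference $F_N(W_T)-F_N(-i\theta_T)$ tends to $u_T$ and is dominated by $u_T$, whose integral is $U\mu(X_T)$. Therefore $\int F_N(-i\theta_T)\d\mu\to\pi A_T(\mu)-i\Im M_T(\mu)$. Multiplying by $i$ gives \eqref{eq:core}.\qed

\subsection{Bridges and optimality}
\begin{proof}[Proof of Corollary~\ref{co:bridge}]
As before, it suffices to prove \eqref{eq:core} for $\mu\ge0$ with compact support. We have $\theta_T=\theta'-\theta''$, where $\theta'$ and $\theta''$ are the total angles of the halves $X'$ and $X''$. By absolute continuity, \eqref{eq:core} holds for each half. Moreover, $\psi_N(-y)=-\overline{\psi_N(y)}$, and $\psi_N(y+y')-\psi_N(y)-\psi_N(y')$ tends to $0$ while bounded by $2\min(|y|,|y'|)$. By dominated convergence, it is enough to show that $\int\min(|\theta'|,|\theta''|)\d\mu<\infty$ almost surely.

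Condition on $X_{T/2}$, at which $\mu$ is almost surely admissible. The halves become independent bridges, and
\[
h(z)=1+L^+(z-X_0)+L^+(z-X_{T/2})+L^+(z-X_T)
\]
is $\mu$-integrable. Let $B$ be a large disc containing the support of $\mu$. Cut $X'$ in two again, and apply \eqref{eq:tail} to each piece after a dilation. This gives $\PP(|\theta'(z)|>y,\ X'\subset B)\le Ch(z)/y$, with $C$ independent of $z\in B$ and $y>0$. The same holds for $X''$. By independence,
\[
\E\big[\min(|\theta'(z)|,|\theta''(z)|)\one_{X\subset B}\big]\le\int_0^\infty\min(1,Ch(z)/y)^2\d y=2Ch(z).
\]
We integrate against $\mu$ and let $B$ increase to the plane.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
We build $\mu=\sum_{k\ge1}a_k\delta_{r_k}$, with $r_k\in(0,1)$, together with integers $1=N_0<N_1<\cdots$. At step $k$, set $a_k=2^{-k}/(N_{k-1}+g(r_k))$. As $r_k\to0$ we have $a_kL(r_k)\to\infty$, so $a_k|\n_X(r_k)|\to\infty$ in probability by Spitzer's law. Choose $r_k$ so that $|\sum_{j\le k}a_j\n_X(r_j)|>k+1$ with probability at least $\frac34$. Then choose $N_k$ so that $\max_{j\le k}|\n_X(r_j)|\le N_k$ with probability at least $\frac34$.

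Since $N_k\sum_{j>k}a_j\le1$, we get $|\int\cut_{N_k}(\n_X)\d\mu|>k$ with probability at least $\frac12$. Finally, $\sum_ka_k(1+g(r_k))\le1$.
\end{proof}

\section{Speed of convergence}
In this section, $\delta\in(0,\frac12)$ and $p\in[2,\infty)$ are arbitrary, and $\mu,\nu$ are measures on $D$ for which $[\,\cdot\,]_{2\delta}$ is finite.

\subsection{Moment estimates}
The quantity $[\nu]_\delta$ is monotone in $|\nu|$. It satisfies the triangle inequality because the Riesz kernel is positive definite. Also $|\nu|(B(x,r))\le(2r)^{\delta/2}[\nu]_\delta$, so that for every $j\ge0$,
\begin{equation}\label{eq:logs}
\sup_{x\in\bar D}\int L(x-z)^j\,|\nu|(\mathrm dz)\le C_j[\nu]_\delta .
\end{equation}
Summing over dyadic annuli around $z$ and $z'$, we find
\begin{equation}\label{eq:pair}
\int_0^\tau\frac{\mathrm ds}{|X_s-z||X_s-z'|}\le C\,\Xi_\delta\sum_{r\in2^{\mathbb Z}}\frac{r^{2-\delta}}{r\max(r,|z-z'|)}\le C\,\Xi_\delta\,|z-z'|^{-\delta}.
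\end{equation}
Suppose that $|h_s(z)|\le h^*(z)$ for $s\le\tau$, where $h^*$ may depend on the whole path. The Burkholder--Davis--Gundy inequality, \eqref{eq:pair} and Lemma~\ref{le:occ} give
\begin{equation}\label{eq:bdg}
\Big\|\sup_{t\le\tau}|J_t(h,\nu)|\Big\|_p\le C\big\|[h^*\nu]_\delta\big\|_{2p}.
\end{equation}

\begin{lemma}\label{le:large}
For $K\ge1$,
\[
\big\|[\one_{W^*\ge K}\,\nu]_\delta\big\|_p\le\frac CK[\nu]_{2\delta},\qquad
\big\|[\min(1,W^*/K)\,\nu]_\delta\big\|_p\le\frac{C\log(2K)}K[\nu]_{2\delta}.
\]
\end{lemma}
\begin{proof}
Assume $\nu\ge0$. Let $\mathcal Q_j$ be the set of dyadic squares of side $2^{-j}$, and $\nu_Q$ the restriction of $\nu$ to $Q$. By \eqref{eq:weak}, \eqref{eq:logs} and \eqref{eq:bdg}, we have $\|\nu_Q(W^*\ge K)\|_{2p}\le C[\nu_Q]_\delta/K$.

Any positive measure $m$ on $D$ satisfies $m\otimes m(|z-z'|\le2^{-j})\le9\sum_{Q\in\mathcal Q_j}m(Q)^2$. Hence $[m]_\delta^2\le C\sum_{j\ge0}2^{j\delta}\sum_{Q\in\mathcal Q_j}m(Q)^2$. Taking $m=\one_{W^*\ge K}\,\nu$, we get
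\[
\big\|[\one_{W^*\ge K}\,\nu]_\delta^2\big\|_p\le\frac C{K^2}\sum_{j\ge0}2^{j\delta}\sum_{Q\in\mathcal Q_j}[\nu_Q]_\delta^2\le\frac C{K^2}[\nu]_{2\delta}^2,
\]
since $z$ and $z'$ can share a square of $\mathcal Q_j$ only if $2^j\le\sqrt2/|z-z'|$. The second bound follows from $\min(K,W^*)\le2\sum_{1\le2^j\le K}2^j\one_{W^*\ge2^j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}}
The error has an exact expression. From now on, let
\[
K=2\pi N,\qquad\Psi_K(w)=K\arctan(w/K),\qquad v=u_T-i\vartheta,\qquad w_t=-2\pi i\n_X+tv .
\]
On $\{T<\tau\}$ we have $w_1=W_T$ and $|v|\le5u_T$. For $t\in[0,1]$, we also have $\Re w_t\ge t$ and $|w_t|\le W^*+\pi\le5W^*$.

\begin{lemma}\label{le:exact}
Almost surely on $\{T<\tau\}$,
\[
2\pi^3NE_N(\mu)=\Im J_T(\Psi_K(W),\mu)+\Im\int\Big(v\int_0^1\Psi_K(w_t)\d t\Big)\d\mu .
\]
\end{lemma}
\begin{proof}
The function
\[
\Phi(w)=\frac2\pi\Big(w\arctan\frac Kw+\frac K2\log\Big(1+\frac{w^2}{K^2}\Big)\Big)
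\]
is holomorphic in the right half-plane and extends continuously to its closure. It is real on $(0,\infty)$, its imaginary part is bounded, and
\[
\Phi'=1-\tfrac2{\pi K}\Psi_K,\qquad\Im\Phi(iy)=\cut_K(y).
\]
By \eqref{eq:ito},
\[
\int\Im\Phi(W_T)\d\mu=-\Im M_T(\mu)+\tfrac2{\pi K}\Im J_T(\Psi_K(W),\mu).
\]
On the other hand, integrating $\Phi'$ from $w_0$ to $w_1$ gives
\[
\Im\Phi(W_T)=-2\pi\cut_N(\n_X)-\vartheta-\tfrac2{\pi K}\Im\Big(v\int_0^1\Psi_K(w_t)\d t\Big).
\]
We integrate this against $\mu$ and compare the two expressions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
In the right half-plane, $|\arctan w|\le\frac\pi2+\frac12\log(1+2/\Re w)$, and $|\arctan w|\le2|w|$ when $|w|\le\frac12$. So if $t\in(0,1]$, $\Re w\ge t$ and $|w|\le5W^*$, then
\[
|\Psi_K(w)|\le C(1+L(t))\,h^*,\qquad h^*=\min(K,W^*)+K\log K\,\one_{W^*\ge K/10}.
\]
This applies to $w=W_s$ with $t=1$, and to $w=w_t$. By Lemma~\ref{le:exact}, \eqref{eq:bdg}, \eqref{eq:logs} and Lemma~\ref{le:large},
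\begin{equation}\label{eq:local}
\|\one_{T<\tau}E_N(\mu)\|_p\le\frac CN\big\|[h^*\mu]_\delta\big\|_{2p}\le C[\mu]_{2\delta}\frac{\log N}N,
\end{equation}
where $C$ does not depend on $T$.

For a measure on the whole plane, a dilation gives the same bound on the event $\mathcal E_R=\{\sup_{t\le T}|X_t|<R\}$, with an extra factor $CR^\delta$. We sum over $\mathcal E_1$ and the events $\mathcal E_{2^{j+1}}\setminus\mathcal E_{2^j}$, using the Cauchy--Schwarz inequality and the Gaussian tail of $\sup_{t\le T}|X_t|$. This proves (i), with $2\delta$ in place of $\delta$.

For (ii), let $\beta\in(0,1)$ and let $\mathcal B_\beta$ be the Bessel kernel. Thus $\|g\|_{H^{-\beta,p}}=\|\mathcal B_\beta*g\|_{L^p(\mathrm dx)}$ and $0\le\mathcal B_\beta(z)\le C|z|^{\beta-2}e^{-|z|/2}$. The measures $\nu_x=\mathcal B_\beta(x-\cdot)\one_D$ satisfy
\begin{equation}\label{eq:bessel}
[\nu_x]_{\beta/2}\le Ce^{-|x|/2}.
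\end{equation}
For $N'\ge N\ge3$, \eqref{eq:local} therefore gives
\[
\E\big[\one_{T<\tau}\|\cut_{N'}(\n_X)-\cut_N(\n_X)\|^p_{H^{-\beta,p}}\big]=\int\|\one_{T<\tau}(E_N-E_{N'})(\nu_x)\|_p^p\d x\le C\Big(\frac{\log N}N\Big)^p.
\]
So the sequence has a limit $\mathfrak n$ on $\{T<\tau\}$, and the same bound holds with $\mathfrak n$ in place of $\cut_{N'}(\n_X)$. The Borel--Cantelli lemma gives the rate $N^{-1+\eps}$ when $p\eps>1$. Smaller $p$ and larger $\beta$ follow by embedding, since all the supports lie in one compact set. Dilations remove the condition $T<\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:second}}
We shall pass to the limit in Lemma~\ref{le:exact}. The next lemma shows that the poles of $\Psi_K'$ at $\pm iK$ do not contribute.

\begin{lemma}\label{le:poles}
The two variables
\[
\sup_{t\le T\wedge\tau}|J_t(\Psi_K'(W)-1,\nu)|\qquad\text{and}\qquad\one_{T<\tau}\int|v|^2\int_0^1t\,|\Psi_K'(w_t)-1|\d t\d|\nu|
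\]
tend to $0$ in $L^p(\PP)$ as $K\to\infty$. For $K\ge100$, their norms are at most $C[\nu]_{2\delta}$, with $C$ independent of $T$.
\end{lemma}
\begin{proof}
Assume $\nu\ge0$ and $K\ge100$. Set
\[
b=\sqrt K\min(1,W^*/K),\qquad b'_s=K\one_{||\theta_s|-K|\le2\sqrt K},\qquad b^*=K\one_{W^*\ge K/2},
\]
so that $b_s'\le b^*$ for $s\le\tau$. If $d$ is the distance from $w$ to $\{\pm iK\}$, then
\[
|\Psi_K'(w)-1|=\frac{|w|^2}{|w-iK||w+iK|}\le\Big(1+\frac Kd\Big)\min\Big(1,\frac{|w|}K\Big).
\]
Separating the cases $d\ge\sqrt K$ and $\Re w\le d<\sqrt K$, we get
\[
|\Psi'_K(W_s)-1|\le C(b+b'_s),\qquad t\,|\Psi_K'(w_t)-1|\le C(b+b'_T).
\]
By Lemma~\ref{le:large}, $[b\nu]_\delta$ and $[b^*\nu]_\delta$ have norm at most $C[\nu]_{2\delta}$ in every $L^p(\PP)$, and the first tends to $0$. With \eqref{eq:bdg} and \eqref{eq:logs}, this proves the bound. Since $p$ is arbitrary, it remains to show that the terms in $b'$ tend to $0$ in probability.

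By Lemma~\ref{le:skew}, $|\theta_s(z)|$ has a nonincreasing density. Hence $\E b'_s(z)\le C\sqrt K\,\PP(|\theta_s(z)|\ge K/2)$. The path leaves $B(0,K)$ before time $T$ with probability $O(K^{-2})$. Applying \eqref{eq:tail} in this disc, by dilation, we obtain
\begin{equation}\label{eq:bprime}
\sup_{s\le T}\E\int b'_s\d\nu\le\frac{C_T}{\sqrt K}\int(L+\log K)\d\nu\longrightarrow0 .
\end{equation}
This settles the second variable, because $(\int u_T^2b'_T\d\nu)^2\le C[b^*\nu]_\delta\int b_T'\d\nu$ by \eqref{eq:logs}.

For the first, we bound the quadratic variation. Split the kernel at $|X_s-z|=r$, and use \eqref{eq:pair} with $\delta/2$ for the near part:
\[
\int_0^{T\wedge\tau}I(b'_s\nu)(X_s)^2\d s\le C\,\Xi_{\delta/2}\,r^{\delta/2}[b^*\nu]_\delta^2+\frac2{r^2}\Big(\int b^*\d\nu\Big)\int_0^T\!\!\int b_s'\d\nu\d s .
\]
We let $K\to\infty$, using \eqref{eq:bprime}, and then $r\to0$.
\end{proof}

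\begin{proof}[Proof of Theorem~\ref{th:second}]
In the first three steps we work in the local setting, with $f$ replaced by $f\one_D$. Fix $p\ge8$, and let $\mathcal H=H^{-1/2,p}$ and $k(x)=1/x$.

The functions $k(x-\cdot)$ and $L(x-\cdot)$, for $x\in\bar D$, are locally in the dual space $H^{1/2,p'}$, with bounded norms, because $\frac12<\frac2{p'}-1$. The same holds for $\vartheta$ on $\{T<\tau\}$, since it is bounded and has uniformly bounded variation near $\bar D$. These functions can thus be paired with the elements of $\mathcal H$ supported in $\bar D$.

\medskip
\emph{Step 1: convergence of the fields $\xi^K_t=\Psi_K(W_t)f$.} By \eqref{eq:ito},
\[
\int\Psi_K(W_t)\d\nu=\int\Psi_K(L)\d\nu-M_t(\nu)-J_t(\Psi'_K(W)-1,\nu).
\]
By Lemma~\ref{le:poles}, this converges to $U\nu(0)-M_t(\nu)$, uniformly in $t\le T\wedge\tau$, in $L^p(\PP)$. The norm of its supremum is at most $C[\nu]_{2\delta}$. Take $\nu=\mathcal B_{1/2}(x-\cdot)f$ and $\delta=\frac18$, and integrate the $p$-th moments over $x$, using \eqref{eq:bessel} for domination. We find that $\xi^K_{\cdot\wedge\tau}$ is a Cauchy sequence in $L^p(\PP;\mathcal C([0,T],\mathcal H))$, with norm at most $C\sup|f|$.

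Its limit satisfies $\langle\xi_t,g\rangle=U(gf)(0)-M_t(gf)$ for each smooth real $g$. By \eqref{eq:defs}, this means that
\begin{equation}\label{eq:xi}
\xi_t=(u_t+\pi\ell_t)f-i\Theta_t,\qquad\text{where}\quad\langle\Theta_t,g\rangle=\Im M_t(gf).
\end{equation}
Applying Theorem~\ref{th:green} to $gf$ for a countable dense family of functions $g$, we also get
\begin{equation}\label{eq:Theta}
\Theta_T-\vartheta f=2\pi f\mathfrak n\qquad\text{on }\{T<\tau\}.
\end{equation}

\medskip
\emph{Step 2: convergence of the error.} An integration by parts gives
\[
v\int_0^1\Psi_K(w_t)\d t=v\,\Psi_K(W_T)-\frac{v^2}2-v^2\int_0^1t\,(\Psi_K'(w_t)-1)\d t .
\]
Insert this in Lemma~\ref{le:exact}, and note that $J_T(\Psi_K(W),f)=\int_0^T\langle\xi^K_s,k(X_s-\cdot)\rangle\d X_s$. By Step 1 and Lemma~\ref{le:poles}, for $K\ge100$,
\begin{equation}\label{eq:bdd}
\|\one_{T<\tau}NE_N(f)\|_p\le C(1+\sqrt T)\sup|f|.
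\end{equation}
Moreover, setting $Z=\Im\int_0^T\langle\xi_s,k(X_s-\cdot)\rangle\d X_s$, we have in probability on $\{T<\tau\}$
\begin{equation}\label{eq:limit}
2\pi^3NE_N(f)\longrightarrow Z+\Im\langle\xi_T,v\rangle-\frac12\Im\int v^2f\d z=Z-\langle\Theta_T,u_T\rangle-\pi\int\vartheta f\d\ell_T .
\end{equation}
The equality uses \eqref{eq:xi} and the fact that $\ell_T$ does not charge the segment where $\vartheta$ jumps (Lemma~\ref{le:occ}).

\medskip
\emph{Step 3: identification of the limit.} Let $g_s=(u_s+\pi\ell_s)*\zeta_\eps$ and $k_\eps=k*\zeta_\eps$. Since $\frac12\Delta L=-\pi\delta_0$, It\^o's formula gives $\mathrm dg_s(z)=-\Re(k_\eps(X_s-z)\d X_s)$. We claim that, on $\{T<\tau\}$,
\begin{equation}\label{eq:product}
\langle\Theta_T,g_T\rangle=\Im\int_0^T\Ca(g_sf)(X_s)\d X_s-\Re\int_0^T\langle\Theta_s,k_\eps(X_s-\cdot)\rangle\d X_s .
\end{equation}
To see this, multiply $g_s$ by a smooth cut-off equal to $1$ near $\bar D$, and expand it in a real Fourier basis $(e_j)$ of a large square. The coefficients are martingales. They and their integrands decay faster than any power of $j$, uniformly on $[0,T]$. Apply the product rule to each coefficient and $\langle\Theta_s,e_j\rangle=\Im M_s(e_jf)$, and sum over $j$. This gives \eqref{eq:product} plus a bracket term. That term is the integral against $f(z)\d z$ of the covariation of $\Im(k(X_s-z)\d X_s)$ and $-\Re(k_\eps(X_s-z)\d X_s)$. It vanishes, because $k_\eps/k$ is real when $\zeta$ is radial.

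Now let $\eps\to0$. Since $k_\eps\to k$ locally in $H^{1/2,p'}$, the second integrand in \eqref{eq:product} converges uniformly to $\langle\Theta_s,k(X_s-\cdot)\rangle$. The first converges uniformly to $\langle\Re\xi_s,k(X_s-\cdot)\rangle$. Indeed, $f$ is uniformly continuous in $D$, and by Lemma~\ref{le:occ} the measures $|g_sf|$ give mass $O(r^{3/2})$ to discs of radius $r$, uniformly in $s$ and $\eps$. Thus $\langle\Theta_T,g_T\rangle\to Z$ in probability, and so
\[
\pi\langle\Theta_T,\ell_T*\zeta_\eps\rangle\longrightarrow Z-\langle\Theta_T,u_T\rangle .
\]
We also have $\int\vartheta f\,(\ell_T*\zeta_\eps)\d z\to\int\vartheta f\d\ell_T$. By \eqref{eq:Theta}, the limit $\mathcal S(f)$ exists on $\{T<\tau\}$, and $2\pi^2\mathcal S(f)$ equals the right-hand side of \eqref{eq:limit}.

By dilation, $\mathcal S(f)$ exists and $NE_N(f)\to\mathcal S(f)/\pi$ in probability on each $\mathcal E_R$, hence on the whole probability space. For $R\ge1$, \eqref{eq:bdd} becomes $\|\one_{\mathcal E_R}NE_N(f)\|_p\le CR^2\sup_{B(0,R)}|f|$. Summing over dyadic $R$ as before, we see that $NE_N(f)$ is bounded in every $L^p(\PP)$. So the convergence holds in every $L^p(\PP)$.

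\medskip
\emph{Step 4: the limit is not zero.} Suppose that $\mathcal S(\Re z)=0$ almost surely. By rotation, $\mathcal S(\Im z)=0$ too. The random function
\[
g(z)=-\Im(X_T\bar z)=|z|\,|X_T-z|\sin\theta_T(z)
\]
is a combination of $\Re z$ and $\Im z$ with Gaussian coefficients. The convergence in $L^2(\PP)$ then implies that
\begin{equation}\label{eq:contra}
N\,\E\int\big(\cut_{2N}(\n_X)-\cut_N(\n_X)\big)g\d z=N\sum_{j=N}^{2N-1}\E\int(\one_{\n_X>j}-\one_{\n_X<-j})\,g\d z\longrightarrow0 .
\end{equation}

Fix $z$ and condition on the process $|X-z|$. Let $\gamma$ be the Gaussian density of $\theta_T(z)$, let $h=-\gamma'$, and let $a=(2j+1)\pi$. The conditional mean of $(\one_{\n_X>j}-\one_{\n_X<-j})\sin\theta_T$ at $z$ is $-2S$, where
\[
S=-\int_a^\infty\gamma(y)\sin y\d y=\int_a^\infty(1+\cos y)h(y)\d y .
\]
For $y\ge\pi$ we have $0\le h(y+\pi)\le2h(y)$. Hence $S\ge\frac12\int_{a+\pi}^\infty(1\pm\cos y)h(y)\d y$ for both signs, and so $S\ge\frac12\gamma(a+\pi)$. This is at least $\frac1{4\pi}$ times the conditional probability that $\n_X(z)=j+2$. For $N\ge4$, the quantity in \eqref{eq:contra} is therefore at most
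\[
-\frac N{2\pi}\,\E\int|z|\,|X_T-z|\,\one_{3N/2\le\n_X\le2N}\d z .
\]
By Theorem~\ref{th:green}, the measures $N\one_{3N/2\le\n_X\le2N}\d z$ converge weakly to $\ell_T/(12\pi)$, almost surely. By Fatou's lemma, the last display has a negative upper limit, which contradicts \eqref{eq:contra}.
\end{proof}

\section{Magnetic impurities}
\begin{proof}[Proof of Theorem~\ref{th:magne}]
We may assume that $\mu$ has compact support and that $|f|\le B$. By Campbell's formula, the conditional characteristic function at $\alpha\in\R$ is the exponential of $\rho\int(e^{i\alpha f\n_X/\rho}-1)\d\mu$. Write
\[
e^{iby}-1=\frac{iby}{1+y^2}+h(b,y)\frac{y^2}{1+y^2}.
\]
The function $h$ is continuous, is bounded when $b$ is bounded, and satisfies $\int h(b,y)\frac{\mathrm dy}{\pi(1+y^2)}=-|b|$. Let $\kappa_\rho(\mathrm db,\mathrm dy)$ be the image of $\rho\mu$ under $(f,\n_X/\rho)$, multiplied by $y^2/(1+y^2)$. Then
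\begin{equation}\label{eq:campbell}
\rho\int(e^{i\alpha f\n_X/\rho}-1)\d\mu=i\alpha\int\frac{\n_X}{1+\n_X^2/\rho^2}f\d\mu+\int h(\alpha b,y)\d\kappa_\rho .
\end{equation}
By \eqref{eq:profile} for the measure $f\mu$, the first term tends almost surely to $i\alpha\oint_X\eta_{f\mu}$.

Let $P$ range over a countable dense subset of $\mathcal C([-B,B])$ containing $1$ and $|\cdot|$. Apply \eqref{eq:profile} to each measure $P(f)\mu$. Almost surely, for all such $P$ and all bounded continuous $g$,
\[
\int P(b)g(y)\d\kappa_\rho\longrightarrow\frac12A_T(P(f)\mu)\int\frac{g(y)}{\pi(1+y^2)}\d y .
\]
The case $P=1$ gives tightness as $\rho\to\infty$. It follows that $\kappa_\rho$ converges weakly to a product $\varpi(\mathrm db)\otimes\frac{\mathrm dy}{\pi(1+y^2)}$, with $\int|b|\,\varpi(\mathrm db)=\frac12A_T(|f|\mu)$. Hence, almost surely, for all $\alpha$, \eqref{eq:campbell} converges to
\[
i\alpha\oint_X\eta_{f\mu}-\frac{|\alpha|}2A_T(|f|\mu),
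\]
and L\'evy's continuity theorem concludes the proof.
\end{proof}

\end{document}
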